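# Highly transitive actions of maximal growth for all generating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated acylindrically hyperbolic group has a highly transitive action whose growth is maximal with respect to every finite generating set. If the group has no nontrivial finite normal subgroup, the action can be chosen faithful, and such that every virtually special convex cocompact subgroup of infinite index has only finite orbits. For free groups this gives an action of maximal growth that is locally finite on every finitely generated subgroup of infinite index, which answers a question of Bahturin and Olshanskii.

## 1. Introduction

Let $S$ be a finite generating set of a group $G$, and let $G_n$ be the ball of radius $n$ for the word length $|\cdot|=|\cdot|_S$. For $K\le G$ put
$$\gamma_{K,S}(n)=\#\{Kg: g\in G_n\}.$$
The right action of $G$ on $K\backslash G$ has *maximal growth* with respect to $S$ if $\inf_n\gamma_{K,S}(n)/\#G_n>0$. An action on an infinite set is *highly transitive* if it is $k$-transitive for every $k$.

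### 1.1. Known results

* **Bahturin and Olshanskii** [BO, Corollary 8] proved the following for a free group $F_r$, $r\ge2$, with a fixed basis. Every finitely generated subgroup of infinite index is a free factor of a subgroup $K$ such that the action on $K\backslash F_r$ is highly transitive and of maximal growth, and each element has only finite orbits. They showed that maximality of growth can depend on the basis [BO, Theorem 8]. Their Open Problem 3 asks for an action of maximal growth, or at least an infinite transitive action, in which all finitely generated subgroups of infinite index have finite orbits.
* **Olshanskii** [Ol1] solved the weaker form of that problem with a highly transitive action. His theorem makes no assertion about growth.
* **Chaynikov** [Ch1] treated a non-elementary hyperbolic group with one fixed generating set. He constructed a transitive action with free stabilizers and $\gamma_{K,S}(n)\ge(1-\varepsilon)\#G_n$ in which each element has only finite orbits. His thesis [Ch2] also constructs highly transitive actions of these groups.
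* **Hull and Osin** [HO] proved that every countable acylindrically hyperbolic group has a highly transitive action with finite kernel. Their theorem gives no growth estimate.
* **Han, Yang and Zou** [HYZ] obtained coset and double coset growth estimates when the metric used for counting has a strongly contracting element.
* **Ding and Yang** treated arbitrary word metrics on acylindrically hyperbolic groups. They found proper quotients whose exponential growth rates approach that of the group [DY1]. They also proved that no quotient by an infinite normal subgroup attains that rate [DY2], so such quotients never give actions of maximal growth.

### 1.2. New results

**Standing assumptions.** $G$ is a finitely generated group with no nontrivial finite normal subgroup. $X$ is a hyperbolic Cayley graph of $G$, for a possibly infinite generating set, on which $G$ acts acylindrically and non-elementarily.

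Such an $X$ exists exactly when $G$ is acylindrically hyperbolic [Os, Theorem 1.2]. By the Švarc–Milnor lemma, any cobounded non-elementary acylindrical action on a geodesic hyperbolic space can be replaced by an equivalent action of this form.

A subgroup is *convex cocompact* if it is finitely generated and its inclusion in $X$ is a quasi-isometric embedding. We call it *thin* if it is convex cocompact and has infinite index. A group is *virtually special* if a finite-index subgroup is the fundamental group of a compact special cube complex. Examples are finitely generated virtually free groups, surface groups and, by [Ag], all cocompactly cubulated hyperbolic groups.

**Theorem A.** *Let $\mathcal C$ be the family of thin virtually special subgroups of $G$. Let $H\in\mathcal C$, let $Q\subset G\setminus H$ be finite, let $S_1,\dots,S_j$ be finite generating sets of $G$, and let $0<\varepsilon<1$. There is a subgroup $K\ge H$ with $K\cap Q=\varnothing$ such that:*

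1. *the action of $G$ on $K\backslash G$ is faithful and highly transitive;*
2. *every member of $\mathcal C$, and in particular every loxodromic element, has only finite orbits;*
3. *the action has maximal growth with respect to **every** finite generating set of $G$;*
4. *$\gamma_{K,S_i}(n)\ge(1-\varepsilon)\gamma_{H,S_i}(n)$ for all $n\ge0$ and all $i\le j$.*

**Corollary 1.** *Every finitely generated subgroup of infinite index in $F_r$, $r\ge 2$, is a free factor of a subgroup $K$ with the following properties. The action on $K\backslash F_r$ is faithful and highly transitive, it has maximal growth for every finite generating set, and every finitely generated subgroup of infinite index has only finite orbits.*

This contains [BO, Corollary 8] and [Ol1, Corollary 1.2], and it solves Open Problem 3 of [BO] in its strong form.

The next corollary does not require the standing assumptions.

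**Corollary 2.** *Every finitely generated acylindrically hyperbolic group has a highly transitive action with finite kernel whose growth is maximal for every finite generating set. If the group is hyperbolic, one may also require that every element, and every virtually special quasiconvex subgroup of infinite index, has only finite orbits.*

Theorem A also applies to the mapping class group of a closed orientable surface of genus at least 3, through its acylindrical action on the curve graph [Bo]. In the resulting action every pseudo-Anosov element has only finite orbits.

To my knowledge, the combination of (1) and (3) is new for acylindrically hyperbolic groups even for a single prescribed generating set. The combination of (2) and (3) appears to be new already for $F_2$.

### 1.3. A more general form

A subgroup $A\le B$ is *separable* in $B$ if it is an intersection of finite-index subgroups of $B$. Call a family $\mathcal C$ of thin subgroups *admissible* if it is invariant under conjugation, contains all thin cyclic subgroups (including $\{1\}$), and satisfies the following.

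* **(C1)** A thin subgroup belongs to $\mathcal C$ if one of its finite-index subgroups is contained in a member of $\mathcal C$.
* **(C2)** A thin subgroup belongs to $\mathcal C$ if it is an amalgam $A*_{A\cap B}B$ with $A,B\in\mathcal C$.
* **(C3)** If $A\le B$ both belong to $\mathcal C$, then $A$ is separable in $B$.

**Theorem B.** *Theorem A holds for every admissible family $\mathcal C$. It holds for the family of all thin subgroups if and only if that family satisfies* (C3).

As in [BO], we enlarge $H$ step by step with a summable loss of growth. The main new tool is Proposition 3.3. It says that, for subgroups of one fixed thin subgroup, coset growth depends continuously on the subgroup, uniformly in the radius, in every word metric. Sections 4 and 5 show that each required enlargement can be made inside a fixed thin subgroup without adding short elements.

## 2. Geometric preliminaries

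### 2.1. Notation and standard facts

Let $d$ be the metric of $X$ and put $\|g\|=d(1,g)$. Write $Y^{+r}$ for the closed $r$-neighbourhood of $Y$. The Gromov product
$$(x|y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big)$$
is 1-Lipschitz in each variable. We abbreviate $(x|y)_1$ to $(x|y)$. For some $\delta>0$,
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta,\tag{1}$$
$$(y|z)_x+(x|z)_y=d(x,y).\tag{2}$$
These imply
$$(w|x)_z\le\alpha\ \text{ and }\ d(w,z)\le(x|y)_w\quad\Longrightarrow\quad(w|y)_z\le\alpha+\delta.\tag{3}$$
Indeed, $(z|x)_w\ge d(w,z)-\alpha$, so $(z|y)_w\ge d(w,z)-\alpha-\delta$.

We use acylindricity in the following form.

**(Ac)** For every $r$ there are $L(r)$ and $N(r)$ with this property: if $d(x,y)\ge L(r)$ and $U,V\subset X$ have diameter at most $r$, then at most $N(r)$ elements $g$ satisfy $gx\in U$ and $gy\in V$.

The following facts are standard consequences of the Morse and Švarc–Milnor lemmas [BH]. A subgroup $A$ is convex cocompact if and only if it is quasiconvex in $X$ and meets every ball in a finite set. In that case there is $\sigma$ such that
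$$d(z,A)\le(a|a')_z+\sigma\qquad(z\in X,\ a,a'\in A).\tag{4}$$
Moreover, $A$ is a hyperbolic group, and $\#\{a\in A:\|a\|\le t\}$ grows at most exponentially in $t$. A subgroup of $A$ is convex cocompact exactly when it is quasiconvex in $A$. This holds, for example, for free factors. Convex cocompactness is invariant under conjugation and commensurability.

An element $f$ is loxodromic if $\langle f\rangle$ is infinite and convex cocompact. It then lies in a unique maximal virtually cyclic subgroup
$$E(f)=\{g: g\langle f\rangle g^{-1}\cap\langle f\rangle\ne\{1\}\}$$
[DGO, Lemma 6.5 and Corollary 6.6]. Under the standing assumptions, [Hu, Lemma 5.6] provides loxodromic elements $h_0,h_1,h_2,h_3$ with $E(h_i)=\langle h_i\rangle$ and $\langle h_i\rangle\cap\langle h_j\rangle=\{1\}$ for $i\neq j$. Also, $G$ contains $F_2$ and so is non-amenable.

### 2.2. Four lemmas

**Lemma 2.1.** *Let $y_1,\dots,y_n\in G$ satisfy $(y_j^{-1}|y_{j+1})\le\alpha$ for $j<n$, and $\|y_j\|>2\alpha+3\delta$ for $1<j<n$. Put $x_j=y_1\cdots y_j$. Then $(1|x_n)_{x_j}\le\alpha+2\delta$ for all $j$, and*
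$$\|x_n\|\ge\sum_j\|y_j\|-2(n-1)(\alpha+\delta).$$

*Proof.* We show by induction that $(1|x_{j+1})_{x_j}\le\alpha+\delta$ for $1\le j<n$. The case $j=1$ is given. For $1<j<n$, identity (2) and the inductive hypothesis give $(1|x_{j-1})_{x_j}>\alpha+2\delta$. Since $(x_{j-1}|x_{j+1})_{x_j}\le\alpha$, inequality (1) completes the step. Summing gives the length bound.

By symmetry, $(x_{j+1}|x_n)_{x_j}>\alpha+2\delta$ for $0<j<n-1$. One more use of (1) gives $(1|x_n)_{x_j}\le\alpha+2\delta$. ∎

**Lemma 2.2.** *Let $A$ be convex cocompact and let $r,\ell\ge0$. There is $N$ such that, whenever $L(2r)\le d(x,y)\le\ell$, the set $\{g: gx,gy\in A^{+r}\}$ consists of at most $N$ right cosets of $A$.*

*Proof.* Each such coset has a representative $g$ with $d(gx,1)\le r$. Then $gy$ is within $r$ of one of the finitely many $a\in A$ with $\|a\|\le\ell+2r$. Apply (Ac). ∎

**Lemma 2.3.** *If $A$ and $B$ are convex cocompact, so is $I=A\cap B$. There is a constant $\mu$ such that $(a|b)\le\mu$ whenever $b\in B$ and $a\in A$ minimizes $\|\cdot\|$ on $Ia$.*

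*Proof.* Take $\sigma$ valid in (4) for both subgroups. Fix $r$, and put $r_1=r+2\sigma$ and $\ell=L(2r_1)+\sigma$.

Let $b\in B\cap A^{+r}$ with $\|b\|\ge\ell$, and let $z\in[1,b]$ be at distance $\ell$ from $b$. By (4), $d(z,A)\le r+\sigma$, and $d(z,bs)\le\sigma$ for some $s\in B$. Hence $b,bs\in A^{+r_1}$ and $L(2r_1)\le\|s\|\le\ell+\sigma$. There are finitely many possible $s$. By Lemma 2.2, $B\cap A^{+r}$ lies in finitely many right cosets of $A$, and hence in finitely many right cosets of $I$.

It follows that, for every $r$, the set $A^{+r}\cap B^{+r}$ lies in a bounded neighbourhood of $I$. In particular $I$ is quasiconvex, so it is convex cocompact.

Choose $\mu$ with $A^{+(\sigma+\delta)}\cap B^{+(\sigma+\delta)}\subset I^{+\mu}$. For $a,b$ as in the statement, let $z\in[1,a]$ be at distance $(a|b)$ from $1$. By (3) and (4), some $i\in I$ is within $\mu$ of $z$. Then $\|a\|\le d(i,a)\le\mu+\|a\|-(a|b)$. ∎

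**Connectors.** We use a form of the familiar extension lemma (cf. [Ya]). By Lemma 2.3 there is $\kappa$ such that $(h_i^m|h_j^n)\le\kappa-\delta$ for all $i\ne j$ and all $m,n\in\mathbb Z$. Put
$$T_n=\{h_1^n,h_2^n,h_3^n\},\qquad\kappa'=\kappa+2\delta,\qquad L_0=2\kappa+3\delta+1.$$
By (1), for any $x$, at most one $t\in T_n$ has $(x|t)>\kappa$, and at most one has $(t^{-1}|x)>\kappa$. So for all $g,g'\in G$ some $t\in T_n$ satisfies
$$(g^{-1}|t)\le\kappa\quad\text{and}\quad(t^{-1}|g')\le\kappa.$$
We say that $t$ *joins $g$ to $g'$*. The elements of $T_n$ become arbitrarily long as $n\to\infty$, while $\kappa$ does not depend on $n$.

**Lemma 2.4.** *If $A$ is thin and $r\ge0$, there is $p\in G$ such that no $u\in G$ has both $u$ and $up$ in $A^{+r}$.*

*Proof.* Suppose not. Put $r_1=\kappa'+2r+\sigma$, and fix $T=T_n$ whose elements have length at least $L(2r_1)$. By Lemma 2.2 there is a finite set $F$ such that $v\in AF$ whenever $v$ and $vt$ lie in $A^{+r_1}$ for some $t\in T\cup T^{-1}$.

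Let $\|g\|\ge L_0$. Choose $t,t'\in T$ joining $1$ to $g$ and $g$ to $1$. By assumption, some $u$ has $u,utgt'\in A^{+r}$. Lemma 2.1, applied to $t,g,t'$, and (4) give $ut,utg\in A^{+r_1}$. So $ut,utg\in AF$, and $g\in F^{-1}AF$.

Fix $w$ with $\|w\|\ge2L_0$. For every $g\in G$, one of $g$ and $gw$ has length at least $L_0$. Thus $G=F^{-1}AF\cup F^{-1}AFw^{-1}$ is a finite union of cosets of subgroups of infinite index. This contradicts B. H. Neumann's lemma [Ne]. ∎

## 3. Counting in an arbitrary word metric

Fix a thin subgroup $C$, with constant $\sigma$ in (4), and a finite generating set $S$. Put $\lambda=\max_{s\in S}\|s\|$, so that $\|g\|\le\lambda|g|$. Constants in this section may depend on $C$ and $S$.

For $g\in G$ define
$$\rho(g)=\max_{c\in C}(g|c).$$
The maximum exists because these products lie in $\frac12\mathbb Z\cap[0,\|g\|]$. It measures how long a geodesic $[1,g]$ follows $C$. If $g'=cg$ with $c\in C$, then (2) gives
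$$\|c\|=(g'|c)+(g|c^{-1})\le\rho(g')+\rho(g).\tag{5}$$

We will show that $\rho$ is rarely large. The first step inserts a fixed element into a word. Related insertion arguments appear in [Ya, DY2].

**Lemma 3.1.** *There is $M$ such that, for all $\Delta\ge1$ and $n\ge0$,*
$$\#\{(a,b)\in G\times G:\ d(a,C)\le\Delta,\ |a|+|b|\le n\}\le M\Delta\cdot\#G_n.$$

*Proof.* Take $p$ from Lemma 2.4 for $C$ and $r=\max\{L_0,\kappa'+\delta+\sigma\}$. Taking $u=1$ there shows that $\|p\|>L_0$. Fix a connector set $T$ whose elements have length at least $\max\{L_0,L(2\kappa'+2\delta)\}$. Put $\ell=|p|+2\max_{t\in T}|t|$.

For each pair $(a,b)$ being counted, choose $t,t'\in T$ joining $a$ to $p$ and $p$ to $b$. Set
$$h=a\,t\,p\,t'\,b\in G_{n+\ell}.$$
By Lemma 2.1, $(1|h)_z\le\kappa'$ for $z=a$, $at$ and $atp$. We claim that
$$\|a\|-\Delta-\kappa'-\delta\le\rho(h)\le\|a\|+\lambda\ell.\tag{6}$$

For the lower bound, take $c\in C$ with $d(a,c)\le\Delta$. Then $(a|c)\ge\|a\|-\Delta$ and $(h|a)\ge\|a\|-\kappa'$, and (1) applies. If the upper bound failed, (3) and (4) would put both $at$ and $atp$ in $C^{+r}$, contrary to the choice of $p$.

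Now fix $h,t,t'$. By (6), the pair of integers $(\|a\|,\|at\|)$ takes $O(\Delta)$ values. By (1) and (2), each set
$$\{z\in G:\|z\|=i,\ (1|h)_z\le\kappa'\}$$
has diameter at most $2\kappa'+2\delta$. Apply (Ac) with $x=1$ and $y=t$. For each value of $(\|a\|,\|at\|)$ there are boundedly many possible $a$, and $a$ determines $b$.

So the fibres of $(a,b)\mapsto h$ have size $O(\Delta)$. Finally, $\#G_{n+\ell}\le\#G_\ell\cdot\#G_n$. ∎

**Proposition 3.2.** *The quantity*
$$\theta(R)=\sup_{n\ge0}\frac{\#\{g\in G_n:\rho(g)>R\}}{\#G_n}$$
*tends to $0$ as $R\to\infty$.*

*Proof.* The difficulty is that an $S$-geodesic from $1$ to $g$ need not stay near the $X$-geodesic. We distinguish two cases according to its behaviour up to a fixed time $m$.

Let $m$ be a large integer, and put
$$r=2\delta+\sigma,\qquad R=2\lambda m+2\delta+1+L(2r).$$
For each $g$ fix a shortest $S$-word, and let $g_i$ be the element represented by its prefix of length $i$. If $\rho(g)>R$, then $|g|>m$, so we may assume $n>m$. Split $\{g\in G_n:\rho(g)>R\}$ into the set $U_1$ where $\rho(g_m)\ge\sqrt m$ and the set $U_2$ where $\rho(g_m)<\sqrt m$.

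*Estimate of $U_1$.* Let $g\in U_1$. By (3) and (4), the initial segment of length $\sqrt m$ of $[1,g_m]$ lies in $C^{+(\delta+\sigma)}$.

The points $g_0,\dots,g_m$ define a path in $X$ of length at most $\lambda m$. In a hyperbolic space, a geodesic lies within distance $O(\log l)$ of any path of length at most $l$ with the same endpoints, for $l\ge2$ [BH, III.H.1.6]. Hence every point of $[1,g_m]$ is within some $\Delta_0=O(\log m)$ of a prefix $g_i$. Here $\Delta_0\ge1$ is independent of $g$ and $n$. Put $\Delta=\Delta_0+\delta+\sigma$.

Consider the points of the initial segment at distances $0,3\Delta,6\Delta,\dots$ from $1$. They give at least $\sqrt m/(3\Delta)$ distinct prefixes $a$ of $g$ with $d(a,C)\le\Delta$. Each gives a pair $(a,a^{-1}g)$ counted in Lemma 3.1, and the pair determines $g$. Therefore
$$\frac{\#U_1}{\#G_n}\le\frac{3M\Delta^2}{\sqrt m}=O\!\left(\frac{(\log m)^2}{\sqrt m}\right).\tag{7}$$

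*Estimate of $U_2$.* Write $g\in U_2$ as $ab$, with $a=g_m$ and $b\in G_{n-m}$. We fix $b$ and bound the number of possible $a$.

Choose $c\in C$ with $(ab|c)>R$. Since $\|a\|\le\lambda m$,
$$\|b\|\ge(ab|c)_a>R-\lambda m.$$
On a fixed geodesic $[1,b]$, let $x$ and $y$ be the points at distances $\lambda m+2\delta+1$ and $R-\lambda m$ from $1$. They do not depend on $a$, and $d(x,y)=L(2r)$.

Let $z$ be $ax$ or $ay$. By (3), $(a|c)_z\le\delta$. On the other hand, $(a|1)_z\ge d(a,z)-\|a\|>2\delta$. So (1) gives $(1|c)_z\le2\delta$, and $z\in C^{+r}$ by (4). By Lemma 2.2, the possible $a$ lie in at most $N$ right cosets of $C$, where $N$ is independent of $b$, $m$ and $n$.

Each possible $a$ has $\rho(a)<\sqrt m$. By (5), one coset contains at most
$$\#\{c\in C:\|c\|\le2\sqrt m\}\le e^{O(\sqrt m)}$$
of them.

Since $G$ is non-amenable, Følner's criterion gives $q>1$ with $\#G_{i+1}\ge q\,\#G_i$ for all $i$. Summing over $b\in G_{n-m}$,
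$$\frac{\#U_2}{\#G_n}\le N e^{O(\sqrt m)}q^{-m}.\tag{8}$$

The bounds (7) and (8) do not depend on $n$, and they tend to $0$ as $m\to\infty$. Since $\theta$ is non-increasing, the proposition follows. ∎

**Proposition 3.3.** *Let $C$ be thin, let $A\le C$, and let $S$ be any finite generating set.*

*(a) The action on $A\backslash G$ has maximal growth with respect to $S$.*

*(b) For every $\eta>0$ there is a finite set $P\subset C\setminus A$ such that every subgroup $A'$ with $A\le A'\le C$ and $A'\cap P=\varnothing$ satisfies*
$$\gamma_{A',S}(n)\ge(1-\eta)\,\gamma_{A,S}(n)\qquad\text{for all }n\ge0.$$

*Proof.* For a given $R$, put $W_n=\{g\in G_n:\rho(g)\le R\}$ and $C_R=\{c\in C:\|c\|\le2R\}$. The set $C_R$ is finite.

(a) Choose $R$ with $\theta(R)\le\frac12$. By (5), each right coset of $A$ contains at most $\#C_R$ elements of $W_n$. Hence $\gamma_{A,S}(n)\ge\#G_n/(2\,\#C_R)$.

(b) By (a) and Proposition 3.2, we can choose $R$ with $\theta(R)\,\#G_n\le\eta\,\gamma_{A,S}(n)$ for all $n$. Then $W_n$ meets at least $(1-\eta)\gamma_{A,S}(n)$ cosets of $A$. Put $P=C_R\setminus A$. If $g,g'\in W_n$ and $A'g=A'g'$, then (5) gives $g'g^{-1}\in A'\cap C_R\subset A$. So these cosets remain distinct modulo $A'$. ∎

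## 4. Making orbits finite

From now on $\mathcal C$ is an admissible family. We say that $D$ *virtually contains* $B$ if $[B:B\cap D]<\infty$. This relation is transitive. The first lemma adapts Gitik's ping-pong argument for hyperbolic groups [Gi].

**Lemma 4.1.** *Any finitely many members of $\mathcal C$ are virtually contained in a single member of $\mathcal C$.*

*Proof.* By induction it suffices to treat two members $A$ and $B$. By Lemma 2.3 and (C1), $I=A\cap B$ belongs to $\mathcal C$. We may assume that $I$ has infinite index in both $A$ and $B$, since otherwise one of them will do.

Let $\mu$ be valid in Lemma 2.3 for both $(A,B)$ and $(B,A)$. By (C3), there are finite-index subgroups $A'\le A$ and $B'\le B$ containing $I$, all of whose elements outside $I$ have length greater than $4(\mu+\delta)$.

An element of $A'*_IB'$ outside $I$ can be written as $y_1\cdots y_n$, where the letters come alternately from $A'\setminus I$ and $B'\setminus I$, and $y_j$ is shortest in $Iy_j$ for $j\ge2$. Then $(y_j^{-1}|y_{j+1})\le\mu$. By Lemma 2.1, its image in $G$ satisfies
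$$\|y_1\cdots y_n\|\ge\tfrac12\sum_j\|y_j\|>0.$$
So $\langle A',B'\rangle=A'*_IB'$. Since $A'$ and $B'$ are quasi-isometrically embedded in $X$, the same inequality shows that $\langle A',B'\rangle$ is convex cocompact.

It remains to ensure infinite index. Choose $a\in A'\setminus I$ and $b\in B'\setminus I$. By (C3), choose a finite-index subgroup $A''\le A'$ containing $I$ but not $a$. The argument above shows that $D=\langle A'',B'\rangle=A''*_IB'$ is convex cocompact.

In $A'*_IB'$, the coset $y_1I$ of the first letter of a reduced word depends only on the element represented. Since $aI$ is disjoint from $A''\cup B'$, no positive power of $ab$ lies in $D$. Hence $D$ has infinite index, and $D\in\mathcal C$ by (C2). ∎

The next statement extends [Ol1, Theorem 1.1] beyond free groups. The idea of passing to a subgroup normalized by $A$ is taken from that paper.

**Proposition 4.2.** *For all $A,B\in\mathcal C$, some $C\in\mathcal C$ contains $A$ and virtually contains $B$.*

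*Proof.* Choose $D_0\in\mathcal C$ virtually containing $A$ and $B$. Since $[A:A\cap D_0]<\infty$, the subgroup $D_0$ has only finitely many conjugates under $A$. Choose $D\in\mathcal C$ virtually containing all of them.

Then $D$ virtually contains $A$, so $D$ also has finitely many $A$-conjugates. Each of these virtually contains $D_0$. Their intersection $D_1$ is therefore normalized by $A$ and virtually contains both $A$ and $B$. By Lemma 2.3, $D_1$ is thin.

The group $C=AD_1$ contains $D_1$ with finite index $[A:A\cap D_1]$. So $C$ is thin, and $C\in\mathcal C$ by (C1). ∎

## 5. Moving one tuple to another

Lemma 5.3 below is a version of the standard step in constructions of highly transitive actions [BO, Ch2, HO]. See also [AH] for related free product theorems. We give a proof because we need to keep convex cocompactness.

**Lemma 5.1.** *Let $A$ be convex cocompact, let $F\subset G$ be finite and nonempty, and put $Z=F^{-1}AF$. Let $f$ be loxodromic with $E(f)\cap Z=\{1\}$. There is $\mu\ge0$ such that*
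$$\|f^mzf^n\|\ge\|f^m\|+\|z\|+\|f^n\|-\mu$$
*for all $z\in Z$ and $m,n\in\mathbb Z$, except possibly when $z=1$ and $mn<0$.*

*Proof.* The set $Z=Z^{-1}$ lies in a bounded neighbourhood of the union of the subgroups $g^{-1}Ag$, $g\in F$. Each of these meets $\langle f\rangle$ trivially. By Lemma 2.3 there is $\alpha$ with $(f^n|z)\le\alpha$ for all $n$ and all $z\in Z$. Lemma 2.1 now gives the inequality whenever $\|z\|>2\alpha+3\delta$.

Only finitely many $z\in Z$ remain. If $z\ne1$, then $\langle f\rangle\cap z\langle f\rangle z^{-1}=\{1\}$. So $(f^{-m}|zf^nz^{-1})$ is bounded by Lemma 2.3, and the inequality follows for this $z$. If $z=1$ and $mn\ge0$, it follows from the Morse lemma. ∎

**Lemma 5.2.** *If $A$ is thin and $F$ is finite and nonempty, there is a loxodromic $f$ with $E(f)\cap F^{-1}AF=\{1\}$.*

*Proof.* Take $p$ from Lemma 2.4 with $r=\kappa+3\delta+\sigma+2\max_{g\in F}\|g\|$.

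Apply Lemma 5.1 to $Z=\langle h_0\rangle$ and each of $h_1,h_2,h_3$, and let $\mu$ be a common constant. For $t\in T_n$ and $m\ne0$, the element $y_m=th_0^mt^{-1}$ then satisfies $(y_m|t)\ge\|t\|-\mu/2$. Fix $n$ so large that this lower bound exceeds $2\kappa+5\delta$, and choose $t\in T_n$ with $(p^{-1}|t)\le\kappa$.

By (1), $(p^{-1}|y_m)\le\kappa+\delta$ for all $m\ne0$. Lemma 2.1, applied to $p,y_m,p^{-1}$, gives
$$(1\,|\,py_mp^{-1})_p\le\kappa+3\delta.$$
Suppose that $py_mp^{-1}=g^{-1}ag'$ with $a\in A$ and $g,g'\in F$. Then $(g|ag')_{gp}\le\kappa+3\delta$. By (4), both $g$ and $gp$ lie in $A^{+r}$, a contradiction.

So $f=(pt)h_0(pt)^{-1}$, for which $E(f)=\langle f\rangle$, has the required property. ∎

Call a tuple $(g_1,\dots,g_k)$ *$A$-distinct* if the cosets $Ag_i$ are pairwise different.

**Lemma 5.3.** *Let $A\in\mathcal C$, let $(g_i)_{i\le k}$ and $(g_i')_{i\le k}$ be $A$-distinct, and let $R\ge0$. There is $b\in G$ such that the elements $x_i=g_ib\,g_i'^{-1}$ and the subgroup $A'=\langle A,x_1,\dots,x_k\rangle$ satisfy the following:*

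* *$A'=A*F(x_1,\dots,x_k)$, and $A'\in\mathcal C$;*
* *$\|w\|>R$ for all $w\in A'\setminus A$.*

*Proof.* Extend both tuples to $A$-distinct tuples of length $k+1$. Let $F$ consist of $1$ and all their entries. Take $f$ from Lemma 5.2 and $\mu$ from Lemma 5.1. Put $b=f^{2n}$ and $\varphi=\|f^n\|$, where $n$ is large.

An element $w$ of the abstract free product $A*F(x_1,\dots,x_{k+1})$ outside $A$ has the form
$$a_0x_{i_1}^{e_1}a_1\cdots x_{i_\ell}^{e_\ell}a_\ell,\qquad\ell\ge1,\quad e_j=\pm1,\quad a_j\in A,$$
where $a_j\ne1$ whenever $i_j=i_{j+1}$ and $e_j=-e_{j+1}$. Its image in $G$ is
$$z_0b^{e_1}z_1\cdots b^{e_\ell}z_\ell,\qquad z_j\in F^{-1}a_jF.$$
If $e_j=-e_{j+1}$, then $z_j$ is $g_{i_j}^{-1}a_jg_{i_{j+1}}$ or $g_{i_j}'^{-1}a_jg'_{i_{j+1}}$. Since the tuples are $A$-distinct, $z_j\ne1$ in this case.

Put $e_0=e_{\ell+1}=0$ and $y_j=f^{e_jn}z_jf^{e_{j+1}n}$. The image of $w$ is $y_0\cdots y_\ell$, and Lemma 5.1 applies to every $y_j$. For $1\le j\le\ell$ it gives
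$$(y_j|f^{e_jn})\ge\varphi-\tfrac\mu2,\qquad(y_{j-1}^{-1}|f^{-e_jn})\ge\varphi-\tfrac\mu2,\qquad(f^n|f^{-n})\le\tfrac\mu2.$$
If $\varphi>\mu+2\delta$, two applications of (1) give $(y_{j-1}^{-1}|y_j)\le\mu/2+2\delta$. By Lemmas 2.1 and 5.1, once $\varphi$ is large in terms of $\mu$ and $\delta$,
$$\|y_0\cdots y_\ell\|\ge\ell\varphi+\sum_j\|z_j\|.$$

The word length of $w$ in the free product is $O(\ell+\sum_j\|z_j\|)$. So the free product embeds in $G$ as a convex cocompact subgroup. Its elements outside $A$ have length at least $\varphi$, which we may take greater than $R$.

For $i\le k$, the subgroup $\langle A,x_1,\dots,x_i\rangle$ is a free factor of infinite index in this free product, so it is thin. Repeated use of (C2) gives $A'\in\mathcal C$. ∎

To apply Proposition 3.3 we need the enlargements to lie in one thin subgroup chosen in advance.

**Proposition 5.4.** *Let $A\in\mathcal C$, and let $(g_i)_{i\le k}$ and $(g_i')_{i\le k}$ be $A$-distinct. There is $C\in\mathcal C$ with the following property. For every finite $P\subset G\setminus A$ there are $A'\in\mathcal C$ and $b\in G$ such that*
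$$A\le A'\le C,\qquad A'\cap P=\varnothing,\qquad A'g_ib=A'g_i'\quad(1\le i\le k).$$

*Proof.* Apply Lemma 5.3 with $R$ so large that both tuples remain distinct modulo the new subgroup. Then apply it again to that subgroup. We obtain
$$C=A*F(x_1,\dots,x_k,y_1,\dots,y_k)\in\mathcal C,\qquad x_i=g_ib_1g_i'^{-1},\quad y_i=g_ib_2g_i'^{-1}.$$
Put $u_i=x_iy_i^{-1}$, so that
$$u_i^mx_i=g_i\,(b_1b_2^{-1})^mb_1\,g_i'^{-1}.$$
For each $m\ge0$, the $2k$ elements $u_i$ and $u_i^mx_i$ form a basis of $F(x_1,\dots,y_k)$. Hence $A_m=\langle A,u_1^mx_1,\dots,u_k^mx_k\rangle$ is a free factor of $C$, and $A_m\in\mathcal C$ by (C1). It satisfies the required coset equations with $b=(b_1b_2^{-1})^mb_1$.

Write the elements of $C$ in normal form using the basis $u_i,x_i$. For $m\ge1$, no cancellation occurs in a reduced word in the elements $u_i^mx_i$. So every element of $A_m\setminus A$ contains at least $m$ letters $u_i^{\pm1}$. Thus $A_m\cap P=\varnothing$ for large $m$, and we take $A'=A_m$. ∎

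## 6. Proofs of the main results

### Proof of Theorem B

We impose two kinds of requirement on a subgroup $K$.

* For each $B\in\mathcal C$: the subgroup $K$ virtually contains $B$.
* For each pair of tuples $(g_i),(g_i')$ of equal length: either one of them is not $K$-distinct, or some $b$ satisfies $Kg_ib=Kg_i'$ for all $i$.

There are countably many requirements, since members of $\mathcal C$ are finitely generated. A requirement that holds for a subgroup holds for every larger subgroup. For each $A\in\mathcal C$ and each requirement, the following is true.

> $(*)$ There is $C\in\mathcal C$ such that, for every finite $P\subset G\setminus A$, some $A'\in\mathcal C$ with $A\le A'\le C$ and $A'\cap P=\varnothing$ satisfies the requirement.

For the first kind, take $C$ from Proposition 4.2. By (C3), some finite-index subgroup $A'$ of $C$ contains $A$ and misses $P$. It belongs to $\mathcal C$ and virtually contains $B$. For the second kind, use Proposition 5.4, or take $A'=C=A$ if one of the tuples is not $A$-distinct.

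We also note that every $v\ne1$ has a conjugate outside any given $A\in\mathcal C$. Indeed, Lemma 5.3 gives a subgroup $A*\langle x\rangle$, so $v$ and $xvx^{-1}$ cannot both lie in $A$.

Enumerate the requirements, and enumerate the nontrivial elements of $G$ as $v_1,v_2,\dots$. Extend $S_1,\dots,S_j$ to an enumeration of all finite generating sets. Put $\eta_i=2^{-i}\varepsilon$, $H_0=H$ and $Q_0=Q$.

Suppose that $H_{i-1}\in\mathcal C$ and a finite set $Q_{i-1}$ disjoint from it have been constructed. Step $i$ is as follows.

1. Form $Q_i$ by adding to $Q_{i-1}$ a conjugate of $v_i$ that lies outside $H_{i-1}$.
2. Take $C$ from $(*)$ for $A=H_{i-1}$ and the $i$-th requirement.
3. Let $P$ be the union of $Q_i$ and the finite sets given by Proposition 3.3(b) for $H_{i-1}\le C$, for $\eta_i$, and for each of $S_1,\dots,S_{j+i}$.
4. Let $H_i$ be the subgroup $A'$ that $(*)$ provides for $P$.

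Then $H_i\cap Q_i=\varnothing$, and
$$\gamma_{H_i,S_l}(n)\ge(1-\eta_i)\,\gamma_{H_{i-1},S_l}(n)\qquad(n\ge0,\ l\le j+i).$$

Let $K=\bigcup_iH_i$. It contains $H$ and misses every $Q_i$. So it contains no nontrivial normal subgroup of $G$. Hence the action is faithful, and $K\backslash G$ is infinite. The requirements of the second kind give high transitivity.

For $B\in\mathcal C$, the $B$-orbit of $Kg$ has size $[gBg^{-1}:K\cap gBg^{-1}]$. This is finite by the requirements of the first kind.

For fixed $n$ and $S$, the finite set $K\cap G_{2n}$ lies in $H_i$ for all large $i$. For such $i$ we have $\gamma_{K,S}(n)=\gamma_{H_i,S}(n)$. Since $\prod_i(1-\eta_i)\ge1-\varepsilon$, we obtain
$$\gamma_{K,S_l}(n)\ge(1-\varepsilon)\,\gamma_{H_i,S_l}(n)\qquad(n\ge0,\ i\ge0,\ l\le j+i).$$
The case $i=0$ is conclusion (4). Each $H_i$ is thin, so Proposition 3.3(a) gives conclusion (3). This proves the first assertion.

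The family of all thin subgroups automatically satisfies every condition for admissibility except (C3). Conversely, suppose that the conclusion of Theorem A holds for a family $\mathcal C$. Let $A\le B$ be members of $\mathcal C$, and let $b\in B\setminus A$. Apply the conclusion with $H=A$ and $Q=\{b\}$. Then $K\cap B$ has finite index in $B$, contains $A$, and misses $b$. So (C3) is necessary. ∎

### Proof of Theorem A

We use two published results.

* In a virtually special hyperbolic group, every quasiconvex subgroup is separable and virtually special (Haglund and Wise [HW, Theorem 1.3 and §7]).
* Suppose that a hyperbolic group is an amalgam of two virtually special hyperbolic groups over a subgroup that is quasiconvex in the whole group. Then it is virtually special. This is a case of Wise's quasiconvex hierarchy theorem [Wi, Theorem 13.3]; see also [Ag, Theorem 10.2].

For the family of thin virtually special subgroups, the first result gives (C1) and (C3). The second, together with Lemma 2.3, gives (C2). This family is invariant under conjugation and contains the thin cyclic subgroups. So it is admissible, and Theorem B applies. ∎

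### Proof of Corollary 1

Let $X$ be the Cayley tree of $F_r$. The thin subgroups are exactly the finitely generated subgroups of infinite index. They satisfy (C3) by M. Hall's theorem that finitely generated subgroups of free groups are separable [Ha]. So Theorem B applies, and no theory of cube complexes is needed here.

Given $H$, let $Hu_1,\dots,Hu_s$ be the vertices of its based Stallings core. Take $Q=\{u_iu_l^{-1}:i\ne l\}$. Since $K\ge H$ and $K\cap Q=\varnothing$, this core embeds in the Schreier graph of $K$. The fundamental group of a connected subgraph is a free factor, so $H$ is a free factor of $K$. ∎

### Proof of Corollary 2

An acylindrically hyperbolic group $\Gamma$ has a maximal finite normal subgroup $N$. The quotient $\Gamma/N$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup [Hu, §5]. Apply Theorem A to $\Gamma/N$ with $H=\{1\}$, and pull the action back to $\Gamma$. Passing to $\Gamma/N$ divides the size of any ball by at most $\#N$, so the growth remains maximal for every finite generating set.

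If $\Gamma$ is hyperbolic, take $X$ to be a locally finite Cayley graph of $\Gamma/N$. A virtually special quasiconvex subgroup of infinite index in $\Gamma$ has a thin, virtually special image in $\Gamma/N$. This includes all cyclic subgroups. ∎

## 7. Two remarks

**Finite orbits cannot be required for all elements.** Olshanskii [Ol2] constructed a two-generated, non-abelian, torsion-free simple group $T$ whose proper subgroups are cyclic. Suppose that $T$ acts so that each element has only finite orbits. A proper point stabilizer would be a cyclic group containing nontrivial powers of both generators. The generators would then have a common nontrivial power, which would be central. This is impossible, so $T$ acts trivially.

Hence the finitely generated acylindrically hyperbolic group $T*T$ has no nontrivial action in which every element has finite orbits. Some restriction like the one in Theorem A(2) is therefore unavoidable.

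**Modules.** Theorem A also extends [BO, Corollary 9], by the argument used there. Over any field, let $V$ be the submodule of the permutation module on $K\backslash G$ consisting of vectors with coefficient sum zero.

The module $V$ is simple. Given $v\neq0$, high transitivity provides $g$ that moves one point of the support of $v$ outside that support and fixes the others. Then $vg-v$ is a nonzero multiple of a difference of two points, and such a difference generates $V$.

Each vector of $V$ generates a finite-dimensional module over each $B\in\mathcal C$. The growth function of $V$ with respect to the generators $Ks-K$, $s\in S^{\pm1}$, is at least $\gamma_{K,S}(n)-1$. So $V$ has maximal growth for every finite generating set $S$.
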